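# An elementary proof of modified scattering for the quadratic Klein–Gordon equation in two dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Masaki and Segata constructed solutions of $(\Box+1)u=\lambda|u|u$ on $\mathbb R^{1+2}$ with a prescribed, logarithmically corrected asymptotic profile. We give a short proof of their theorem. One elementary periodic function replaces their infinite Fourier series. A bound read off from the fundamental solution replaces the Strichartz estimates they quote, and allows a contraction in $L^2$ alone. The proof also gives uniqueness with no auxiliary space-time condition.

## 1. Introduction

### The theorem

Fix $\lambda\in\mathbb R\setminus\{0\}$ and consider
$$
(\Box+1)u=N(u),\qquad N(u)=\lambda|u|u,\qquad \Box=\partial_t^2-\Delta,\qquad x\in\mathbb R^2. \tag{1}
$$
A *solution on* $[T,\infty)$ is a real function $u\in C([T,\infty);L^2)$ that satisfies (1) in distributions for $t>T$. We write $\|\cdot\|_p$ for the norm of $L^p(\mathbb R^2)$, and $\langle\mu\rangle=(1+|\mu|^2)^{1/2}$.

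Inside the cone $|x|<t$ put
$$
\rho=\sqrt{t^2-|x|^2},\qquad \mu=x/\rho,\qquad\text{so that}\quad t=\rho\langle\mu\rangle .
$$
Final states $(\phi_0,\phi_1)$ are measured by
$$
\|(\phi_0,\phi_1)\|_Y=\sum_{k=0}^2\big(\|x^k\phi_0\|_{H^{2+k}}+\|x^k\phi_1\|_{H^{1+k}}\big).
$$
Define the amplitude $a(\mu)$ by $\bar a=i\langle\mu\rangle\hat\phi_0-\hat\phi_1$. The asymptotic profile is
$$
u_{\rm ap}=\mathbf 1_{|x|<t}\,\rho^{-1}\operatorname{Re}z,\qquad z=a(\mu)\,e^{i(\rho-\kappa|a(\mu)|\log t)},\qquad \kappa=\frac{4\lambda}{3\pi}. \tag{2}
$$
In the notation of [MS1], $\langle\mu\rangle a=P_1-iQ_1$ and $\Psi=-\kappa|a|$. Thus (2) is their profile
$$
t^{-1}\mathbf 1_{|x|<t}\big(P_1\cos(\rho+\Psi\log t)+Q_1\sin(\rho+\Psi\log t)\big).
$$
The formula for $\Psi$ in the arXiv version of [MS1] omits the factor $\lambda$. This is a misprint: the appendix shows that no other value of $\kappa$ is possible.

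**Theorem.** *Let $1/2<d<1$, $M>0$ and $0<K<d/(2|\lambda|)$. There is $T=T(\lambda,d,M,K)\ge e$ such that, if*
$$
\|(\phi_0,\phi_1)\|_Y\le M\qquad\text{and}\qquad\|\langle\mu\rangle a\|_\infty\le K,
$$
*then (1) has exactly one solution $u\in C([T,\infty);L^2)$ with*
$$
\sup_{t\ge T}\,t^d\|u(t)-u_{\rm ap}(t)\|_2<\infty. \tag{3}
$$

By Sobolev's inequality, $\|\langle\mu\rangle a\|_\infty\le C\|(\phi_0,\phi_1)\|_Y$, so the hypotheses hold for all data that are small in $Y$. The supremum in (3) equals $\sup_{t\ge T}t^d\|u-u_{\rm ap}\|_{L^\infty((t,\infty);L^2)}$. Hence the theorem contains [MS1, Theorem 1.1], with the same data and the same range of $d$.

### Previous work

The proof of Masaki and Segata [MS1] has two parts. First, they expand $|\cos\theta|\cos\theta$ in a Fourier series, correct $u_{\rm ap}$ by one term for each nonresonant harmonic, and estimate and sum the errors. Second, they solve for the remainder in $L^\infty_tH^{1/2}_x\cap L^4_{t,x}$. This uses Strichartz estimates that rest on the $L^p$–$L^q$ theory of Marshall, Strauss and Wainger [MSW].

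The method was extended to three dimensions in [MS2], and to complex solutions in two dimensions by Masaki, Segata and Uriya [MSU]. Both papers already require smallness only of the $L^\infty$ norm of the amplitude. Both keep the Fourier series and the Strichartz argument. I know of no earlier proof that avoids either one.

### What is new

1. **The contraction uses only the norm in (3).** The quadratic term is placed in $L^1_x$. The estimate this requires follows from a trigonometric identity and an alternating series (Lemma 1). No stationary phase, frequency decomposition, interpolation or fractional derivative is needed.
2. **The correction to the profile is a single explicit term**, given by (8) and (10). There are no Fourier coefficients to compute and no series to differentiate or sum.
3. **Uniqueness is proved in the whole class (3).** The argument written in [MS1] gives uniqueness among solutions whose remainder also decays in $L^\infty_tH^{1/2}_x\cap L^4_{t,x}$. We neither use nor estimate these auxiliary norms.

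The general tools are classical. Solving from infinity around a modified profile follows Ozawa [O], and adding a second approximation follows Hörmander [H] and [MS1]. The reduction to an ODE in hyperbolic coordinates appears in [H, D, LS, MSU]. Our correction is the first Poincaré–Lindstedt step for that ODE. Lemma 2 is an estimate of Strichartz type, obtained by the usual $TT^*$ device (compare [Y]), and we prove it in full.

Beyond basic real analysis, we use Kirchhoff's formula and the embeddings $H^1(\mathbb R^2)\subset L^4$ and $H^2(\mathbb R^2)\subset C_b$. Constants in $\lesssim$ and $O(\cdot)$ depend only on $\lambda,d,M$. We fix
$$
\gamma=\tfrac32-d\in(0,1),\qquad \delta=\tfrac d2-\tfrac14>0 .
$$

## 2. The linear estimate

Let $\omega=\sqrt{1-\Delta}$ and $S(t)=\omega^{-1}\sin t\omega$, so that $\|S(t)\|_{L^2\to L^2}\le1$. For $t>0$, the operator $S(t)$ is convolution with the integrable function
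$$
E(t,x)=\frac{\mathbf 1_{|x|<t}}{2\pi}\,\frac{\cos\sqrt{t^2-|x|^2}}{\sqrt{t^2-|x|^2}}. \tag{4}
$$
This is Hadamard's method of descent. For Schwartz $f$, the function $e^{ix_3}S(t)f(x)$ solves the wave equation on $\mathbb R^{1+3}$, so Kirchhoff's formula gives
$$
S(t)f(x)=\frac1{4\pi t}\int_{|(y,y_3)|=t}f(x-y)\,e^{-iy_3}\,d\Sigma .
$$
On the hemispheres $y_3=\pm\sqrt{t^2-|y|^2}$ we have $d\Sigma=t\,dy/|y_3|$, which yields (4).

**Lemma 1.** *For distinct $s,s'\ge0$,*
$$
\|S(s)S(s')f\|_\infty\lesssim|s-s'|^{-\gamma}\|f\|_1 .
$$

*Proof.* The product formula for sines gives
$$
S(s)S(s')=\frac12\int_{|s-s'|}^{s+s'}S(\tau)\,d\tau .
$$
Insert (4) and substitute $\sigma=\sqrt{\tau^2-|x|^2}$. The convolution kernel of $S(s)S(s')$ becomes
$$
k(x)=\frac1{4\pi}\int_{\sigma_0}^{\infty}g(\sigma)\cos\sigma\,d\sigma,\qquad g(\sigma)=\frac{\mathbf 1_{\sigma^2+|x|^2<(s+s')^2}}{\sqrt{\sigma^2+|x|^2}},
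$$
where $\sigma_0=(|s-s'|^2-|x|^2)_+^{1/2}$. Cutting the integral into pieces of length $\pi$ gives
$$
4\pi k(x)=\int_0^\pi\cos(\sigma_0+y)\sum_{j\ge0}(-1)^jg(\sigma_0+y+j\pi)\,dy .
$$
Since $g$ is nonnegative and nonincreasing, the alternating sum lies between $0$ and $g(\sigma_0+y)$. Moreover,
$$
g(\sigma_0+y)\le(|s-s'|^2+y^2)^{-1/2}\le|s-s'|^{-\gamma}y^{\gamma-1}.
$$
Integrating in $y$ gives $|k(x)|\lesssim|s-s'|^{-\gamma}$. ∎

Since $\gamma<1<2d$, the following integral converges, and scaling gives
$$
\int_t^\infty\!\!\int_t^\infty\frac{(ss')^{-2d}}{|s-s'|^\gamma}\,ds\,ds'=Ct^{2-\gamma-4d}=Ct^{-2(d+\delta)}. \tag{5}
$$

**Lemma 2.** *Let $f=f_1+f_2$ on $[T,\infty)\times\mathbb R^2$, where $T\ge e$, $s^{2d}\|f_1(s)\|_1$ is bounded, and $\|f_2(s)\|_2$ is integrable. Then*
$$
Gf(t)=\int_t^\infty S(s-t)f(s)\,ds
$$
*is the unique $w\in C([T,\infty);L^2)$ with $(\Box+1)w=f$ and $\|w(t)\|_2\to0$ as $t\to\infty$. It satisfies*
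$$
\|Gf(t)\|_2\le\int_t^\infty\|f_2(s)\|_2\,ds+C\left(\int_t^\infty\!\!\int_t^\infty\frac{\|f_1(s)\|_1\|f_1(s')\|_1}{|s-s'|^\gamma}\,ds\,ds'\right)^{1/2}. \tag{6}
$$

*Proof.* The integral converges in $H^{-2}\supset L^1+L^2$, and differentiation gives $(\Box+1)Gf=f$. The continuity of $Gf_2$ and its bound are immediate.

If $f_1$ also belongs to $L^1_tL^2_x$, then $Gf_1$ is continuous in $L^2$, and
$$
\|Gf_1(t)\|_2^2=\int_t^\infty\!\!\int_t^\infty\big(S(s'-t)S(s-t)f_1(s),\,f_1(s')\big)_{L^2}\,ds\,ds' .
$$
Lemma 1 now gives (6).

In general, apply this case to the spatial mollifications $f_1^\epsilon$ of $f_1$ and to their differences. By (5) and dominated convergence, $Gf_1^\epsilon$ is Cauchy in $L^2$, uniformly in $t$. Its limit is $Gf_1$. This proves continuity and (6), and (5) then gives $\|Gf(t)\|_2\to0$.

For uniqueness, let $v$ be a spatial mollification of the difference of two solutions. Then $v$, $\nabla v$ and $v_{tt}=(\Delta-1)v$ tend to $0$ in $L^2$. By Taylor's formula, so does $v_t$. The conserved energy of $v$ is therefore zero, so $v=0$. ∎

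## 3. The approximate solution

In the coordinates $(\rho,\mu)$ we have $\Box=\partial_\rho^2+2\rho^{-1}\partial_\rho-\rho^{-2}L$, where
$$
L=\sum_{j,k}(\delta_{jk}+\mu_j\mu_k)\partial_{\mu_j}\partial_{\mu_k}+2\mu\cdot\nabla_\mu
$$
is the Laplacian of the unit hyperboloid. Hence, for $A=U/\rho$,
$$
(\Box+1)A-N(A)=\rho^{-1}\big(U_{\rho\rho}+U-\rho^{-1}N(U)\big)-\rho^{-3}LU. \tag{7}
$$

To make the first term on the right small, define
$$
h(\theta)=\frac12-\frac{\cos2\theta}6-\frac4{3\pi}\,\theta\sin\theta\quad\Big(|\theta|\le\frac\pi2\Big),\qquad h(\theta+\pi)=-h(\theta). \tag{8}
$$
On $[-\pi/2,\pi/2]$ we have $h''+h=\cos^2\theta-\frac8{3\pi}\cos\theta$. At the endpoints $h=\frac12+\frac16-\frac23=0$, and so also $h''=0$. Since $h'$ is odd, the pieces join to a $2\pi$-periodic $C^2$ function, and
$$
h''+h=|\cos\theta|\cos\theta-\frac8{3\pi}\cos\theta\qquad\text{on }\mathbb R. \tag{9}
$$
Define $V:\mathbb C\to\mathbb R$ by $V(re^{i\theta})=r^2h(\theta)$. With $z$ as in (2), set
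$$
U=\operatorname{Re}z+\lambda\rho^{-1}V(z),\qquad A=\mathbf 1_{|x|<t}\,\rho^{-1}U,\qquad F=(\Box+1)A-N(A). \tag{10}
$$
Here $F$ is understood as a distribution on $(e,\infty)\times\mathbb R^2$.

**Lemma 3.** *Under the hypotheses of the theorem, $A$ and $u_{\rm ap}$ belong to $C([e,\infty);L^2)$, and*
$$
\|A(t)\|_\infty\le Kt^{-1}+Ct^{-2},\qquad\|A(t)-u_{\rm ap}(t)\|_2\lesssim t^{-1}. \tag{11}
$$
*Moreover, $F$ is a function, and for almost every $t>e$,*
$$
\|F(t)\|_2\lesssim t^{-2}\log^2t. \tag{12}
$$

*Proof.* By Plancherel's theorem,
$$
\|a\|_Z:=\sum_{k=0}^2\|\langle\mu\rangle^{k+1}\nabla^ka\|_2\le C\|(\phi_0,\phi_1)\|_Y .
$$
(If $x^2$ in the $Y$ norm is read as $|x|^2$, use also $\|\nabla^2f\|_2=\|\Delta f\|_2$ for smooth cutoffs $f$ of $\langle\mu\rangle^3a$.) In particular, $\langle\mu\rangle a\in H^2$ is bounded and continuous. Writing $r=|a|$, we have for $t\ge e$
$$
r\lesssim1,\qquad r/\rho=\langle\mu\rangle r/t\lesssim t^{-1}. \tag{13}
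$$
Thus $|u_{\rm ap}|\le K/t$ and $|A-u_{\rm ap}|\lesssim t^{-2}\mathbf 1_{|x|<t}$. This gives (11), and continuity in $L^2$ follows by dominated convergence.

We prove (12) with a constant that depends only on $\lambda$ and a bound for $\|a\|_Z$.

*Step 1: reduction to a pointwise calculation.* We may assume $a\in C_c^\infty$. Indeed, cutoff and mollification give $a_n\in C_c^\infty$ with $\|a_n-a\|_Z\to0$. Then $A_n\to A$ pointwise and boundedly, so $F_n\to F$ in distributions. The uniform bound (12) passes to the limit by duality.

For such $a$, the function $A$ vanishes near the cone $|x|=t$. It is also locally $C^{1,1}$. To see this, note that $V(\zeta)$ and $|\zeta|\zeta$ are homogeneous of degree two and $C^2$ away from $0$, hence $C^{1,1}$. Also, for real $c$,
$$
\zeta e^{-ic|\zeta|}=\zeta\cos(c|\zeta|)-i|\zeta|\zeta\,\frac{\sin(c|\zeta|)}{|\zeta|},
$$
where the cosine and the quotient are smooth in $(c,\zeta)$.

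So $F$ can be computed almost everywhere. The first and second derivatives of a $C^{1,1}$ function vanish almost everywhere on its zero set. Hence $F=0$ almost everywhere on $\{A=0\}$, and we need only consider points inside the cone with $r>0$.

*Step 2: derivatives in $\rho$.* Fix $\mu$ and write $z=re^{i\theta}$, where $\theta=\rho-\kappa r\log(\rho\langle\mu\rangle)+\arg a$. Then
$$
U=r\cos\theta+\lambda r^2\rho^{-1}h(\theta),\qquad\theta_\rho=1-\kappa r/\rho,\qquad\theta_{\rho\rho}=\kappa r/\rho^2 .
$$
Direct differentiation gives
$$
\begin{aligned}
(\partial_\rho^2+1)(r\cos\theta)&=\frac{2\kappa r^2}\rho\cos\theta-\frac{r^2}{\rho^2}\big[\kappa^2r\cos\theta+\kappa\sin\theta\big],\\
(\partial_\rho^2+1)\frac{r^2h(\theta)}\rho&=\frac{r^2}\rho(h''+h)-\frac{r^2}{\rho^2}\Big[\kappa r(1+\theta_\rho)h''+2\theta_\rho h'-\frac{\kappa rh'+2h}\rho\Big].
\end{aligned}
$$
By (13), the last term in each line is $O(r\rho^{-2})$. From
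$$
|N(\alpha)-N(\beta)|\le|\lambda|(|\alpha|+|\beta|)|\alpha-\beta| \tag{14}
$$
and $|U|\lesssim r$, we also get
$$
\rho^{-1}N(U)=\lambda r^2\rho^{-1}|\cos\theta|\cos\theta+O(r\rho^{-2}).
$$
The main terms cancel by (9), because $2\kappa=8\lambda/(3\pi)$. Therefore
$$
\big|U_{\rho\rho}+U-\rho^{-1}N(U)\big|\lesssim r\rho^{-2}. \tag{15}
$$

*Step 3: derivatives in $\mu$.* Let $D=\langle\mu\rangle\nabla_\mu$, taken at fixed $\rho$. Then $|LU|\lesssim|DU|+|D^2U|$. Put
$$
p=r+|Da|,\qquad q=p+|D^2a|+\langle\mu\rangle p^2 .
$$
The norm $\|a\|_Z$ controls $\langle\mu\rangle D^2a$ in $L^2$. It also controls $\langle\mu\rangle a$ and $\langle\mu\rangle Da$ in $H^1\subset L^2\cap L^4$. Thus
$$
\|\langle\mu\rangle q\|_2\lesssim1. \tag{16}
$$

Write $z=e^{i\rho}ae^{-i\psi}$, where $\psi=\kappa r\ell$ and $\ell=\log t=\log\rho+\log\langle\mu\rangle\ge1$. We have
$$
|D\ell|+|D^2\ell|\lesssim1,\qquad|Dr|\le|Da|,\qquad r|D^2r|\lesssim r|D^2a|+|Da|^2 .
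$$
Hence $|D\psi|\lesssim\ell p$ and $r|D^2\psi|\lesssim\ell q$. It follows that
$$
|Dz|\lesssim\ell p,\qquad|D^2z|\lesssim|D^2a|+|Da||D\psi|+r|D\psi|^2+r|D^2\psi|\lesssim\ell^2q .
$$
By homogeneity, $|\nabla V(z)|\lesssim r$ and $|\nabla^2V(z)|\lesssim1$. The chain rule, (13) and $\rho^{-1}\le\langle\mu\rangle$ now give
$$
|LU|\lesssim(1+r/\rho)\big(|Dz|+|D^2z|\big)+\rho^{-1}|Dz|^2\lesssim\ell^2q. \tag{17}
$$

*Step 4: integration.* By (7), (15) and (17),
$$
|F|\lesssim\rho^{-3}\ell^2q=t^{-3}\ell^2\langle\mu\rangle^3q .
$$
At fixed $t$ we have $x=t\mu/\langle\mu\rangle$, so $dx=t^2\langle\mu\rangle^{-4}d\mu$. Hence $\|F(t)\|_2\lesssim t^{-2}\ell^2\|\langle\mu\rangle q\|_2$, and (16) gives (12). ∎

## 4. Proof of the theorem

Let $X_T$ be the Banach space of real $w\in C([T,\infty);L^2)$ with
$$
\|w\|_{X_T}=\sup_{t\ge T}t^d\|w(t)\|_2<\infty .
$$
For $v,w\in X_T$, (14) gives
$$
|N(A+v)-N(A+w)|\le|\lambda|(|v|+|w|)|v-w|+2|\lambda||A||v-w| .
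$$
Split $N(A+v)-N(A+w)=f_1+f_2$ pointwise, in proportion to the two terms on the right. At each time,
$$
\|f_1\|_1\le|\lambda|\big(\|v\|_2+\|w\|_2\big)\|v-w\|_2,\qquad\|f_2\|_2\le2|\lambda|\,\|A\|_\infty\|v-w\|_2. \tag{18}
$$
By (11), (12) and (18), Lemma 2 applies to
$$
\Phi w=G\big[N(A+w)-N(A)-F\big].
$$
By (11) and that lemma, $u=A+w$ is a solution satisfying (3) if and only if $w\in X_T$ and $w=\Phi w$.

Insert (18) into (6), and use (5) and (11). We obtain
$$
\|\Phi v-\Phi w\|_{X_T}\le\Big(\frac{2|\lambda|K}d+\frac CT+CT^{-\delta}\big(\|v\|_{X_T}+\|w\|_{X_T}\big)\Big)\|v-w\|_{X_T}. \tag{19}
$$

**Existence.** By (12),
$$
\|\Phi0\|_{X_T}\lesssim\sup_{t\ge T}t^{d-1}\log^2t\longrightarrow0\qquad(T\to\infty).
$$
Since $2|\lambda|K/d<1$, (19) shows that $\Phi$ is a contraction of the closed unit ball of $X_T$ into itself once $T=T(\lambda,d,M,K)$ is large. Its fixed point gives the solution.

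**Uniqueness.** Let $v,w\in X_T$ be fixed points, of any size. Their restrictions to $[T',\infty)$ are fixed points in $X_{T'}$, with no larger norms. So (19) gives $v=w$ on $[T',\infty)$ for large $T'$.

Suppose now that $v=w$ on $[\tau,\infty)$ for some $\tau>T$, and let $I=[\max(T,\tau-\eta),\tau]$. By (6) and (18),
$$
\sup_I\|v-w\|_2\le C'\big(\eta+\eta^{1-\gamma/2}\big)\sup_I\|v-w\|_2 ,
$$
where $C'$ depends on $\|v\|_{X_T}$ and $\|w\|_{X_T}$ but not on $\tau$ or $\eta$. For a fixed small $\eta>0$, this forces $v=w$ on $I$. Finitely many such steps lead from $T'$ to $T$. ∎

**Remark.** The extension in [MS1] to $N(u)=\lambda|u|u+\nu u^2$ has the same proof. Replace $\lambda h$ by $\lambda h+\nu(\frac12-\frac16\cos2\theta)$, and replace $|\lambda|$ by $|\lambda|+|\nu|$ in the estimates and in the condition on $K$. The value of $\kappa$ does not change.

## Appendix. The constant in the phase

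This appendix is not used above. It only justifies restoring the factor $\lambda$ in (2).

Let $(\phi_0,\phi_1)\in Y$ with $a\not\equiv0$. Define $u_{\rm ap}$, $\theta$, $A$ and $F$ with a real number $\kappa'$ in place of $\kappa$. Suppose that some solution satisfies $\|u(t)-u_{\rm ap}(t)\|_2\to0$. We show that $\kappa'=\kappa$.

The proof of Lemma 3 gives $\|A\|_2\lesssim1$, $\|u-A\|_2\to0$ and
$$
F=2(\kappa'-\kappa)\mathbf 1_{|x|<t}\,\rho^{-2}r^2\cos\theta+O_{L^2}(t^{-2}\log^2t).
$$
Choose nonnegative, nonzero functions $\chi\in C_c^\infty((1,2))$ and $\varphi\in C_c^\infty(\{a\ne0\})$, and let constants depend on them. Put
$$
B=\chi(t/\tau)\varphi(\mu)u_{\rm ap}.
$$
This is a continuous, compactly supported $H^2$ function of $(t,x)$, so it is an admissible test function for large $\tau$. By the formula for $\Box$ and Steps 2 and 3,
$$
\|B(t)\|_\infty+\|(\Box+1)B(t)\|_2\lesssim\tau^{-1}.
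$$
Using (14), we conclude that as $\tau\to\infty$,
$$
\iint FB=\iint\big(N(u)-N(A)\big)B-\iint(u-A)(\Box+1)B\longrightarrow0 .
$$
On the other hand, the formula for $F$ gives
$$
\iint FB=(\kappa'-\kappa)\iint\chi(t/\tau)\,\varphi(\mu)\frac{r^3}{\langle\mu\rangle}(1+\cos2\theta)\,d\mu\,\frac{dt}t+o(1).
$$
Substitute $t=\tau s$. The term with $\cos2\theta$ tends to $0$, by the Riemann–Lebesgue lemma in $s$ and dominated convergence in $\mu$. The remaining integral is positive and independent of $\tau$. Hence $\kappa'=\kappa$.
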